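# A short proof of Takahashi's classification of contravariantly finite resolving subcategories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi proved that over a henselian Gorenstein local ring the only contravariantly finite resolving subcategories are the free modules, the maximal Cohen–Macaulay modules, and all modules. Mifune and Tanigawa shortened his proof and removed the Gorenstein hypothesis. We give a simpler proof of both results, and of the underlying test for finite injective dimension. The key step is one commutative square comparing a direct sum with a direct product. The New Intersection Theorem, on which the general classification previously depended, is not used. We also remove the henselian hypothesis.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring. Modules are finitely generated, except for those arising from injective resolutions. The zero module has infinite depth and counts as maximal Cohen–Macaulay.

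A full subcategory $\mathcal X\subseteq\operatorname{mod}R$ is *resolving* if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. A *right $\mathcal X$-approximation* of $N$ is a map $X\to N$, with $X\in\mathcal X$, through which every map from a module of $\mathcal X$ to $N$ factors. If every module has one, $\mathcal X$ is *contravariantly finite*. We write $\mathcal X^\perp$ for the class of modules $Y$ with $\operatorname{Ext}^i(X,Y)=0$ for all $X\in\mathcal X$ and $i>0$. The free modules and the maximal Cohen–Macaulay modules form the subcategories $\mathcal F(R)$ and $\mathcal C(R)$.

**Theorem A.** *Let $R$ be henselian. Let $\mathcal X$ be a resolving subcategory containing a module $G$ of infinite projective dimension, and suppose that $k$ has a right $\mathcal X$-approximation. Let $M$ be a module such that each $X\in\mathcal X$ satisfies $\operatorname{Ext}^i(X,M)=0$ for $i\gg0$. Then $\operatorname{id}M<\infty$.*

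**Theorem B.** *Let $R$ be henselian, and let $\mathcal X$ be a contravariantly finite resolving subcategory other than $\mathcal F(R)$ and $\operatorname{mod}R$. Then $R$ is Cohen–Macaulay and $\mathcal X=\mathcal C(R)$.*

**Corollary C.** *If $R$ is henselian and Gorenstein, the contravariantly finite resolving subcategories of $\operatorname{mod}R$ are exactly $\mathcal F(R)$, $\mathcal C(R)$ and $\operatorname{mod}R$.*

### Previous work

Corollary C is Takahashi's main theorem [T, Theorem 1.2]. He deduced it from Theorems A and B, which he proved assuming that $\mathcal X$ contains a module $G$ with both $\operatorname{pd}G=\infty$ and $\operatorname{Ext}^{\gg0}(G,R)=0$ [T, Theorems 1.3 and 1.4].

The simplest previous proof known to me is that of Mifune and Tanigawa [MT, §2], who established Theorems A and B as stated here. They replace Takahashi's use of transposes by a direct argument with a minimal free resolution $F$ of $G$. They cut a complex $\operatorname{Hom}(F,Y)$ into short exact sequences and factor each surjection through a module of $\mathcal X$. They then break up the long exact Ext sequences, assemble an infinite tower of epimorphisms, and show that it stabilizes.

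To deduce Theorem B, both papers use [T, 3.10–3.12 and 3.14] and Bass's conjecture. The latter is a consequence of the New Intersection Theorem of Peskine–Szpiro and Roberts [PS, Ro].

### What is new

1. **The key step is one square (§2).** It needs no cycle modules, factorization or tower. In the case needed for the classification, it gives an embedding
$$\bigoplus_{i\ge0}F_i\otimes\operatorname{Ext}^i(k,M)\ \hookrightarrow\ G\otimes\operatorname{Hom}(X,M), \tag{1}$$
where $X\to k$ is a minimal approximation and $M\in\mathcal X^\perp$. The target is finitely generated, so almost all the summands vanish.

2. **The classification is elementary (§4).** A single nonzero module in $\mathcal X\cap\mathcal X^\perp$ is used both to identify $\mathcal X$ and to show that $R$ is Cohen–Macaulay. This removes Bass's conjecture, the one deep ingredient in the earlier proofs of Theorem B. (For Corollary C alone, those proofs do not need it either.)

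3. **The henselian hypothesis is unnecessary (§5).** As far as I know, this extension is new. It is not used in §§2–4.

## 2. The square

The following statement is a case of [MT, Lemma 2.3]; the proof is new. Comparing the two totalizations of a double complex is an idea familiar from stable cohomology, as in [AV].

**Lemma 1.** *Let $0\to Y\to X\to k\to0$ be exact. Suppose that $\operatorname{Ext}^i(G,Y)=0$ for $i>0$ and $\operatorname{Ext}^i(X,M)=0$ for $i\gg0$. If $\operatorname{pd}G=\infty$, then $\operatorname{id}M<\infty$.*

*Proof.* Let $F$ be a minimal free resolution of $G$ and $I$ a minimal injective resolution of $M$. Recall that $F\otimes-$ and $\operatorname{Hom}(-,I)$ preserve quasi-isomorphisms. For a module $N$, consider the double complex with terms
$$F_p\otimes\operatorname{Hom}(N,I^q)\cong\operatorname{Hom}(\operatorname{Hom}(F_p,N),I^q)$$
in total degree $q-p$. Totalizing with sums and with products gives
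$$S(N)=F\otimes\operatorname{Hom}(N,I)\ \subseteq\ P(N)=\operatorname{Hom}(\operatorname{Hom}(F,N),I).$$
Both are exact contravariant functors of $N$. The map $X\to k$ induces a commutative square
$$\begin{array}{ccc}
H^0S(k)&\longrightarrow&H^0S(X)\\
\big\downarrow&&\big\downarrow\\
H^0P(k)&\longrightarrow&H^0P(X).
\end{array}$$

*The left map is injective.* By minimality of $F$ and $I$, the complexes $S(k)\subseteq P(k)$ have zero differential. So this map is the inclusion of $\bigoplus_iF_i\otimes\operatorname{Ext}^i(k,M)$ in the corresponding product.

*The bottom map is injective.* Its kernel is a quotient of $H^{-1}P(Y)$. Since $\operatorname{Ext}^{>0}(G,Y)=0$, the complex $P(Y)$ is quasi-isomorphic to $\operatorname{Hom}(\operatorname{Hom}(G,Y),I)$, which is zero in negative degrees.

*The module $H^0S(X)$ is finitely generated.* The complex $\operatorname{Hom}(X,I)$ has only finitely many nonzero cohomology modules. Its truncations therefore give $H^0S(X)$ a finite filtration whose factors are subquotients of the finitely generated modules $\operatorname{Tor}_i(G,\operatorname{Ext}^i(X,M))$.

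Hence the top map embeds $\bigoplus_iF_i\otimes\operatorname{Ext}^i(k,M)$ in a finitely generated module, and almost all summands vanish. Every $F_i$ is nonzero, so $\operatorname{Ext}^i(k,M)=0$ for $i\gg0$. This means that $\operatorname{id}M<\infty$ [BH, 3.1.14]. ∎

When $\operatorname{Ext}^{>0}(X,M)=0$, we have $H^0S(X)=G\otimes\operatorname{Hom}(X,M)$, and the top map is (1).

## 3. Standard tools

We use three textbook facts. In each, $N$ and $W$ are nonzero modules.

**(F1)** If $p=\operatorname{pd}N<\infty$, then $\operatorname{Ext}^p(N,W)\neq0$. This is Nakayama's lemma, applied to a minimal free resolution of $N$.

**(F2)** (Rees; [BH, 1.2.5].) If an ideal $\mathfrak a\subseteq\mathfrak m$ contains a $W$-regular sequence of length $t$, then $\operatorname{Ext}^i(R/\mathfrak a,W)=0$ for $i<t$.

**(F3)** (Ischebeck [I, Satz 2.6]; [BH, 3.1.24].) If $\operatorname{id}W<\infty$, then
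$$\sup\{i:\operatorname{Ext}^i(N,W)\ne0\}=\operatorname{depth}R-\operatorname{depth}N.$$

Fact (F3) is elementary. For $N=k$ it is the equality $\operatorname{id}W=\operatorname{depth}R$ [BH, 3.1.17]. The case $\operatorname{depth}N=0$ follows from an inclusion $k\subseteq N$. The general case follows by induction, using a regular element on $N$ and Nakayama's lemma.

We also use Wakamatsu's lemma (see [X, Lemma 2.1.1]) in its usual form over henselian rings. We include the standard proof for completeness.

**Lemma 2.** *Let $R$ be henselian and $\mathcal X$ resolving. If $N$ has a right $\mathcal X$-approximation, then there is an exact sequence*
$$0\to Y_N\to X_N\to N\to0,\qquad X_N\in\mathcal X,\quad Y_N\in\mathcal X^\perp. \tag{2}$$

*Proof.* Let $\phi:X\to N$ be an approximation, with kernel $K$. It is surjective because $R\in\mathcal X$.

(a) Write $X=X_N\oplus X'$, where $X'$ is maximal among the direct summands of $X$ contained in $K$. We claim that $\phi|_{X_N}$ is *minimal*: every $f\in\operatorname{End}(X_N)$ with $\phi f=\phi$ is invertible.

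As $R$ is henselian, the finite commutative algebra $R[f]$ is a product of local rings. If $f$ were not invertible, $1-f$ would be a unit in some factor. Then $(1-f)R[f]$ would contain an idempotent $e\ne0$. Since $\phi e=0$, the summand $X'\oplus eX_N$ would contradict maximality.

(b) Let $G\in\mathcal X$ and $\eta\in\operatorname{Ext}^1(G,K)$. We claim that some $f\in\operatorname{End}(X)$ satisfies $\phi f=\phi$ and $(f|_K)_*\eta=0$.

Represent $\eta$ by $0\to K\to U\to G\to0$, and let $E$ be the pushout of $X\leftarrow K\to U$. Then $E/X\cong G$, so $E\in\mathcal X$. Thus $E\to E/U\cong N$ factors as $\phi g$ for some $g:E\to X$. Put $f=g|_X$. Then $\phi f=\phi$, and $f|_K$ extends to $g|_U:U\to K$, as required.

By (a), we may assume that $\phi$ is minimal. Then $f|_K$ in (b) is invertible, so $\operatorname{Ext}^1(G,K)=0$ for all $G\in\mathcal X$. As $\mathcal X$ is closed under syzygies, $K\in\mathcal X^\perp$. ∎

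## 4. Proofs of the theorems

**Proof of Theorem A.** Apply Lemma 1 to the sequence (2) for $N=k$. ∎

**Proof of Theorem B.** Applying (2) to a module outside $\mathcal X$ gives a nonzero $Y\in\mathcal X^\perp$. Put $W=X_Y$. It is an extension of $Y$ by $Y_Y$, so
$$0\ne W\in\mathcal X\cap\mathcal X^\perp .$$
Choose a nonfree $G\in\mathcal X$. Since $\operatorname{Ext}^{>0}(G,W)=0$, (F1) gives $\operatorname{pd}G=\infty$. By Theorem A, every module in $\mathcal X^\perp$ has finite injective dimension.

Put $t=\operatorname{depth}R$. If $N\in\mathcal X$, then $\operatorname{Ext}^{>0}(N,W)=0$, so $\operatorname{depth}N\ge t$ by (F3). Conversely, if $\operatorname{depth}N\ge t$, then $\operatorname{Ext}^1(N,Y_N)=0$ by (F3), so (2) splits and $N\in\mathcal X$. Thus
$$\mathcal X=\{N:\operatorname{depth}N\ge t\}.$$

In particular, there is a $W$-regular sequence $x_1,\dots,x_t$ in $\mathfrak m$. Let $\mathfrak p$ be a prime containing it. The module $\operatorname{Ext}^i(R/\mathfrak p,W)$ is zero for $i<t$ by (F2), and nonzero for $i=t-\operatorname{depth}R/\mathfrak p$ by (F3). Hence $\operatorname{depth}R/\mathfrak p=0$, that is, $\mathfrak p=\mathfrak m$. So $(x_1,\dots,x_t)$ is $\mathfrak m$-primary and $\dim R\le t$. Therefore $R$ is Cohen–Macaulay and $\mathcal X=\mathcal C(R)$. ∎

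**Proof of Corollary C.** By Theorem B there are no other candidates. The subcategories $\mathcal F(R)$ and $\operatorname{mod}R$ are resolving, with approximations given by free covers and identity maps. The subcategory $\mathcal C(R)$ is resolving by the depth lemma. It is contravariantly finite over any Cohen–Macaulay local ring with a canonical module, by Auslander and Buchweitz [ABu]. ∎

As in [T], the theorem of Christensen, Piepmeyer, Striuli and Takahashi [CPST] follows. The totally reflexive modules form a resolving subcategory [ABr], and a nonfree one has infinite projective dimension by (F1). If a nonfree one exists and the subcategory is contravariantly finite, Theorem A with $M=R$ shows that $R$ is Gorenstein.

## 5. Complement: arbitrary local rings

Passage to the completion was used for totally reflexive modules in [CPST], and for subcategories of finite type in [MT, §3]. Step (b) of Lemma 2 makes it work in general.

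**Theorem D.** *Theorems A and B and Corollary C hold without the henselian hypothesis.*

*Proof.* Let $\mathcal Y$ be the class of finitely generated $\widehat R$-modules $Y$ with $\operatorname{Ext}^{>0}_{\widehat R}(\widehat G,Y)=0$ for all $G\in\mathcal X$. Let $\phi:X\to N$ be a right $\mathcal X$-approximation with kernel $K$.

Step (a) applies to any homomorphism of modules over a henselian ring. So $\widehat X=X_N\oplus X'$, where $\widehat\phi$ is minimal on $X_N$ and zero on $X'$. We obtain an exact sequence
$$0\to Y_N\to X_N\to\widehat N\to0,\qquad\text{with }\widehat K=Y_N\oplus X'. \tag{3}$$

We claim that $Y_N\in\mathcal Y$. Let $G\in\mathcal X$, and view generators $\eta_1,\dots,\eta_r$ of $\operatorname{Ext}^1(G,K)$ as one element of $\operatorname{Ext}^1(G^r,K)$. Step (b), which does not use the henselian hypothesis, gives $f$ with $\phi f=\phi$ and $\operatorname{Ext}^1(G,f|_K)=0$. By minimality, the component $X_N\to X_N$ of $\widehat f$ is invertible. It restricts to an automorphism of $Y_N$ that factors through $\widehat f|_{\widehat K}$. By flatness of $\widehat R$, this automorphism induces zero on $\operatorname{Ext}^1_{\widehat R}(\widehat G,Y_N)$, so that module vanishes. Passing to syzygies of $G$ proves the claim.

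Completion preserves depth, projective dimension, injective dimension and vanishing of Ext. So Theorem A follows from Lemma 1, applied over $\widehat R$ to $\widehat G$, $\widehat M$ and the sequence (3) for $N=k$.

For Theorem B, note that if (3) splits, then $\phi$ splits by faithful flatness, and so $N\in\mathcal X$. In particular, $Y_N\ne0$ whenever $N\notin\mathcal X$. As in §4, (F1) shows that a nonfree module in $\mathcal X$ has infinite projective dimension. Lemma 1 then shows that every module in $\mathcal Y$ has finite injective dimension. Finally (F3) and (3) give $\mathcal X=\{N:\operatorname{depth}N\ge t\}$, where $t=\operatorname{depth}R$.

Now fix $N\notin\mathcal X$, with $K$ and $X'$ as in (3). Let $W$ be the preimage of $Y_N$ under $X_K\to\widehat K$. It is an extension of $Y_N$ by $Y_K$, so it is nonzero and has finite injective dimension. It is also the kernel of a surjection $X_K\to X'$ between modules of depth at least $t$, so $\operatorname{depth}W\ge t$. The last paragraph of the proof of Theorem B shows that $\widehat R$, and hence $R$, is Cohen–Macaulay.

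Corollary C follows as before. ∎
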